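# Stretched Membranes of Any Topology, Twisted Affine Algebras and Matrix String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct matrix regularisations of stretched membranes of arbitrary topology, with errors O(1/N) in operator norm, and determine which affine gauge algebras can occur. All oriented membranes ending on n parallel branes, with any number of handles and boundaries, are regularised by a single so(N) gauge theory on an (n−1)-torus. For n=2 this is the matrix string theory previously derived for the cylinder. For affinely independent branes, no regularisation has fewer than n−1 compact directions. For a membrane on an interval, orientable or not, we give a necessary and sufficient topological condition for each affine type. All three twisted series occur. We also obtain the supersymmetric theory for n parallel M5-branes.

## 1. Introduction

The light-cone supermembrane [1,2] is a gauge theory of area-preserving diffeomorphisms, usually regularised by finite matrices. This fails when the membrane winds or stretches, because its coordinates are then multivalued [3]. Cederwall [4] found the correct replacement for a torus winding one circle and for a cylinder stretched between two branes. The gauge algebras are $A^{(1)}_{N-1}$ and $B^{(1)}_{(N-1)/2}$, and the dynamics is that of matrix string theory [5].

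His derivation depends on the Fourier modes of the flat torus, and it left three questions open. Does the theory of the cylinder account for other topologies? Does it include membranes ending on more than two branes? Do twisted affine algebras ever arise?

Winding tori have also been treated in refs. [6,7], and recently in ref. [8]. Unstretched open and non-orientable membranes of low genus were regularised in refs. [9,10], and ref. [10] suggests mirror images for general topology. Cornalba [11] combined Toeplitz quantisation [12] with T-duality [13] to turn closed holomorphic curves in a four-torus into U(N) gauge fields, and section 3 adapts his construction. Twisted affine algebras are known to arise from pairs of orientifold planes [14], and as fixed-point algebras of the sine algebra of the torus [15]. To our knowledge, no earlier work determines the algebra for a stretched membrane of general topology, or rules out a given affine algebra.

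We answer the three questions for the classical theory.

**I.** On an interval, each end of an affine regularisation has one of three types, B, C or D, and the pair of types fixes the algebra. A wall carrying a membrane boundary allows exactly B and D. A wall without one allows exactly C and one of B, D, according as it carries an odd or even number of crosscaps.

**II.** All oriented membranes ending on n given parallel branes are regularised by the same so(N) gauge theory on an (n−1)-torus. For n=2 and odd N it is the theory of ref. [4].

**III.** Every regularisation has at least as many compact directions as the dimension of the affine span of the branes. In particular, no affine theory regularises a membrane ending on three non-collinear branes.

The negative statements hold for all regularisations as defined in section 3, however they are constructed.

Section 2 describes the geometry and section 3 the truncation. Result I is derived in section 4, and results II and III in section 5. Section 6 adds the fermions, and section 7 discusses what remains open.

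## 2. Boundary conditions and the covering surface

Split the light-cone transverse coordinates as $X^I=(X^{I'},X^{I''})$, with single primes along the branes. Let $M$ be a compact, connected, oriented membrane with $h$ handles and $b$ boundary circles. These end on branes at $X''=a_0=0,a_1,\dots,a_{n-1}$, with at least one circle on each.

We use the linear boundary conditions obtained in ref. [4]. They say that across a boundary on brane $i$, the fields $X',P'$ continue smoothly as even functions, and $X''-a_i,P''$ as odd functions.

Let $\Sigma$ be the double of $M$, with reflection $\iota$, Euler characteristic $\chi$ and area form $\omega=-\iota^*\omega$. We set
$$\int_\Sigma\omega=2\pi,\qquad \langle f\rangle=\frac1{2\pi}\int_\Sigma f\omega,\qquad \{f,g\}\,\omega=df\wedge dg .$$
The gauge parameters are the $\iota$-odd functions. In suitable units,
$$H=\Big\langle\tfrac12P^IP^I+\tfrac14\{X^I,X^J\}\{X^I,X^J\}\Big\rangle,\qquad \ddot X^I=\{X^J,\{X^J,X^I\}\},\qquad \{X^I,P^I\}=0.\tag{2.1}$$

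The coordinate $X''$ is multivalued on $\Sigma$. To make it single-valued, take the group generated by involutions $\iota_0,\dots,\iota_{n-1}$ subject to the $t_i=\iota_i\iota_0$ commuting. Take one copy $gM$ for each group element, and glue $gM$ to $g\iota_iM$ along the boundaries on brane $i$. This gives a connected cover $\tilde\Sigma\to\Sigma$ with deck group $\mathbb Z^r$, $r=n-1$, on which
$$X''\circ\iota_0=-X'',\qquad X''\circ t_i=X''+2a_i .$$
A closed winding membrane is described in the same way, by a $\mathbb Z^r$-cover with no reflection.

For $r=1$ we allow a more general situation, the *membrane on an interval*, which includes orbifolds such as that of ref. [16]. Here $\Sigma$ is any closed, connected, oriented surface with an orientation-reversing involution $\iota$, so $M=\Sigma/\iota$ may be non-orientable or closed. On a connected $\mathbb Z$-cover there is a coordinate $Y$ with
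$$Y\circ t=Y+1,\qquad Y\circ\iota_0=-Y,\qquad \iota_1=t\iota_0 .$$
Wall $j$, for $j=0,1$, lies at $Y=j/2$.

We may add to $Y$ any odd function on $\Sigma$. We use this freedom to make $0$ and $\frac12$ regular values: first make the normal derivative non-zero on the fixed circles, then perturb elsewhere.

The level set $\Gamma_j=\{Y=j/2\}$ then consists of three kinds of circles:

- circles fixed pointwise by $\iota$, which are the boundaries of $M$;
- pairs of circles exchanged by $\iota$;
- circles on which $\iota$ acts as a half-turn.

A circle of the last kind covers the core of a Möbius strip in $M$. We call it a *crosscap*, and let $c_j$ be the number of crosscaps on wall $j$.

## 3. Truncation on a surface of any genus

Since we want to exclude some algebras, we must say what counts as a regularisation. Let $\mathbb T^q=(\mathbb R/2\pi\mathbb Z)^q$. A *regularisation with $q$ compact directions* consists of the following data, for an unbounded set of $N$:

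- a Hermitian bundle $E$ of rank $N$ over $\mathbb T^q$, with a unitary connection $\nabla$;
- a linear map $Q$ from $C^\infty(\Sigma)$ to smooth sections of $\mathrm{End}\,E$, with $Q(1)=1$ and $Q(\bar f)=Q(f)^*$;
- coordinates $\hat X^I=i\sum_\alpha v^I_\alpha\nabla_\alpha+\Phi^I$, where $\Phi^I$ is a Hermitian matrix field and the real constants $v^I_\alpha$ may depend on $N$.

Let $\tau$ denote $N^{-1}\mathrm{tr}$ averaged over $\mathbb T^q$. For fixed $f,g$ we require, in operator norm,
$$\begin{aligned}&Q(f)=O(1),&& Q(f)Q(g)=Q(fg)+O(1/N),\\ &iN[\hat X^I,Q(f)]=Q(\{X^I,f\})+o(1),\qquad&& \tau Q(f)=\langle f\rangle+o(1).\end{aligned}\tag{3.1}$$
Ordinary matrix theory has $q=0$, and affine matrix theory has $q=1$.

We now construct a regularisation with $q=r$. By uniformisation and Moser's argument, both performed equivariantly, we may take $\omega$ to be the area form of an $\iota$-invariant metric of constant curvature. The conformal structure is at our disposal.

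Let $L$ be a Hermitian line bundle on $\Sigma$ with curvature $-ik\omega$, where $k$ is large, and pull it back to $\tilde\Sigma$. Let $\Pi$ project onto its square-integrable holomorphic sections, and put
$$T(f)=\Pi f\Pi .$$
We allow any $f$ on $\tilde\Sigma$ whose derivatives of positive order are bounded. This includes the $X^I$. All operators below act on smooth, rapidly decreasing sections.

The Bloch transform
$$s_\theta(x)=\sum_{\lambda\in\mathbb Z^r}e^{-i\theta\cdot\lambda}s(\lambda x)$$
identifies such sections with smooth families of sections of $L\otimes P_\theta$ on $\Sigma$. Here $P_\theta$ is the flat line bundle with holonomy $\theta\in\mathbb T^r$. By Riemann–Roch, the holomorphic sections form a bundle $E$ over $\mathbb T^r$ of rank
$$N=k+\chi/2 .$$

Functions on $\Sigma$ act fibrewise. A real function with $y^\alpha(\lambda x)=y^\alpha(x)+\lambda^\alpha$ acts as $y^\alpha+i\partial/\partial\theta_\alpha$, so $T(y^\alpha)=i\nabla_\alpha$ defines a unitary connection. Thus $\hat X^I=T(X^I)$ has the required form, and the $v_\alpha$ are the periods of $X$. The translation $(t_\alpha s)(x)=s(t_\alpha^{-1}x)$ acts as $e^{-i\theta_\alpha}$.

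To estimate products we use the Landau level recursion behind the expansions of refs. [11,17], keeping the remainder. Write $\bar\partial=(\nabla_1+i\nabla_2)/\sqrt2$ in an orthonormal frame on $\Sigma$. On sections of $L\otimes\bar K^m$, with $K$ the canonical bundle, the Bochner–Kodaira identity reads
$$\bar\partial\bar\partial^*=\bar\partial^*\bar\partial+k+m\chi .$$
On these sections define
$$G_m=(\bar\partial^*\bar\partial+\mu_m)^{-1},\qquad \mu_m=\sum_{j=1}^m(k+j\chi)=m\Big(N+\frac{m\chi}2\Big).$$
Then $\|G_m\|\le1/\mu_m$, and
$$1-\Pi=\bar\partial^*G_1\bar\partial,\qquad G_m=\mu_m^{-1}\big(1-\bar\partial^*G_{m+1}\bar\partial\big).$$
For holomorphic $s$ one has $\bar\partial\big((\bar\partial^mg)s\big)=(\bar\partial^{m+1}g)s$. Inserting the recursion repeatedly into $T(f)T(g)=T(fg)-\Pi f(1-\Pi)g\Pi$ gives
$$T(f)T(g)=\sum_{m=0}^{p-1}\frac{(-1)^m\,T\big((f,g)_m\big)}{\mu_1\cdots\mu_m}+\rho_p,\qquad \rho_p=\frac{(-1)^p\,\Pi(\bar\partial^p\bar f)^*G_p(\bar\partial^pg)\Pi}{\mu_1\cdots\mu_{p-1}},\tag{3.2}$$
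where $(f,g)_m=\overline{\bar\partial^m\bar f}\;\bar\partial^mg$. In particular
$$(f,g)_1=\tfrac12\big(\nabla f\cdot\nabla g+i\{f,g\}\big).$$

The remainder contains only derivatives of $f$ and $g$, so $\rho_p=O(N^{-p})$ even for unbounded functions. Moreover, for any allowed $X$, the commutator $[\bar\partial,X]$ is bounded. Since $\|\bar\partial G_p\|$ and $\|\bar\partial^*G_1\|$ are $O(N^{-1/2})$, we get $[X,G_p]=O(N^{-3/2})$ and $[X,\Pi]=O(N^{-1/2})$. Hence also $[T(X),\rho_p]=O(N^{-p})$.

Taking $p=1,2,3$ in eq. (3.2) now yields
$$\begin{aligned}T(f)T(g)&=T(fg)+O(1/N),\\ iN[T(f),T(g)]&=T(\{f,g\})+O(1/N),\\ -N^2[T(f),[T(g),T(g')]]&=T(\{f,\{g,g'\}\})+O(1/N).\end{aligned}\tag{3.3}$$
The constants do not depend on the choice of $L$.

For the trace, let $f$ be a function on $\Sigma$ with $\langle f\rangle=0$. Then $f\omega=d\beta$, and the one-form $\beta$ is a finite sum $\sum f_jdg_j$. So $f=\sum\{f_j,g_j\}$, and by eq. (3.3) $T(f)$ is a sum of commutators up to $O(1/N)$. Therefore
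$$\tau T(f)=\langle f\rangle+O(1/N)\tag{3.4}$$
for every $f$ on $\Sigma$. Thus $Q=T$ satisfies eq. (3.1).

The truncation fills out the whole matrix theory, by the argument used on compact manifolds in ref. [12]. Suppose that a distributional section $A$ of $\mathrm{End}\,E$ annihilates every $T(f)$. Let $A(\theta;x,y)$ be its integral kernel, and set
$$\mathcal K(x,y)=\int d\theta\,A(\theta;x,y).$$
This is holomorphic in $x$, antiholomorphic in $y$, and zero on the diagonal. It vanishes identically because $\tilde\Sigma$ is connected. The values $\mathcal K(\lambda x,y)$ are the Fourier coefficients of $A(\cdot\,;x,y)$, so $A=0$. The image of $T$ is therefore dense in the smooth sections of $\mathrm{End}\,E$.

Finally we include the reflection. A *lift* is an antilinear isometry of $L$ over $\iota_0$ that preserves the connection and conjugates each $t_\alpha$ to $\pm t_\alpha^{-1}$. It induces an antiunitary operator $R$ commuting with $\Pi$, with $R^2=\pm1$ and
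$$R\,T(f)R^{-1}=T(\bar f\circ\iota_0).\tag{3.5}$$
So $iT$ maps the gauge parameters onto a dense subspace of
$$\mathfrak g=\{\text{smooth anti-Hermitian sections of }\mathrm{End}\,E\text{ commuting with }R\}.$$
This is the truncated gauge algebra.

On the flat torus, the $T(e^{im\sigma+il\varrho})$ are non-zero multiples of Weyl operators, and one recovers the sine algebra truncation of ref. [4].

## 4. Affine algebras from stretched membranes

Consider a membrane on an interval. An *affine regularisation* is a regularisation with $q=1$ and $\hat Y=i\nabla_\theta$ that has two further properties. First, for smooth $F$ of period 1,
$$Q(F(Y))=F(\hat Y)+O(1/N).\tag{4.1}$$
Second, there is an antiunitary $R$ on sections of $E$ such that, with $t=e^{-i\theta}$,
$$R\hat YR^{-1}=-\hat Y,\qquad RQ(f)R^{-1}=Q(\bar f\circ\iota),\qquad R^2=\varepsilon_0,\qquad (tR)^2=\varepsilon_1,\qquad \varepsilon_j=\pm1 .$$

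The construction of section 3, with a lift, has both properties. The second is eq. (3.5). For the first, eq. (3.2) with $p=1$ gives
$$\frac d{ds}\Big(e^{-is\hat Y}T(e^{isY})\Big)=ie^{-is\hat Y}\Big(T(Ye^{isY})-T(Y)T(e^{isY})\Big)=O(|s|/N).$$
Integrating in $s$ and summing the Fourier series of $F$ proves eq. (4.1).

The operator $\hat Y$ has $N$ eigenvalues in each unit interval, and $t$ shifts them by one. The antiunitary operators $R$ and $tR$ reflect the spectrum about $0$ and $\frac12$ respectively. Let
$$m_j=\dim\ker(\hat Y-j/2).$$
Then $N\equiv m_0+m_1\pmod 2$.

Borrowing the labels of ref. [14], we say that end $j$ has

- type C if $\varepsilon_j=-1$, in which case $m_j$ is even by Kramers degeneracy;
- type B if $\varepsilon_j=+1$ and $m_j$ is odd;
- type D if $\varepsilon_j=+1$ and $m_j$ is even.

Thus $N$ has the parity of the number of B ends.

The types determine $\mathfrak g$. We use the standard fact that a loop algebra twisted by an automorphism of a simple Lie algebra depends only on the class of that automorphism modulo inner ones, and is the corresponding affine algebra without its centre and derivation ([18], ch. 8). Since $RtR^{-1}=\varepsilon_0\varepsilon_1t^{-1}$, there are three cases.

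If both signs are $+$, then $R$ is a real structure on each fibre. The holonomy of $\nabla$ lies in $O(N)$ and has determinant $(-1)^{m_1}$. It acts on $so(N)$ as an outer automorphism exactly when $N$ is even and $m_1$ is odd.

If both signs are $-$, then $E$ is quaternionic and the holonomy lies in the connected symplectic group.

If the signs differ, $R$ maps $E_\theta$ to $E_{\theta+\pi}$. Over half the circle the monodromy is then conjugation by an antiunitary operator, which is an outer automorphism of $su(N)$.

Omitting an abelian summand in the last case, we obtain the following table.

| ends | $N$ | algebra |
|---|---|---|
| D, D | even | $D^{(1)}_{N/2}$ |
| B, D | odd | $B^{(1)}_{(N-1)/2}$ |
| B, B | even | $D^{(2)}_{N/2}$ |
| C, C | even | $C^{(1)}_{N/2}$ |
| C, D | even | $A^{(2)}_{N-1}$ |
| C, B | odd | $A^{(2)}_{N-1}$ |

The seventh classical series, $A^{(1)}_{N-1}$, comes from closed winding membranes of any positive genus, by section 3 without the reflection.

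We can now state result I precisely.

*A pair of types occurs in an affine regularisation of a given membrane, for arbitrarily large $N$, if and only if the type at each wall $j$ is*

- *B or D, when the membrane has a boundary on that wall;*
- *B or C, when it has none and $c_j$ is odd;*
- *D or C, when it has none and $c_j$ is even.*

*Each allowed pair occurs for all large $N$ of the parity shown in the table.*

We prove necessity first. The tool is the signature of a matrix built from almost commuting operators, as in ref. [19], here localised at one wall. It suffices to treat wall 0, since wall 1 follows on replacing $Y,R$ by $Y-\frac12,tR$.

Choose a collar $\Gamma_0\times[-\delta,\delta]$, with $\delta<\frac14$ and second coordinate $Y$, on which $\iota(\gamma,y)=(\iota\gamma,-y)$. Let $u:\Gamma_0\to U(1)$ satisfy $u\circ\iota=\eta u$, where $\eta=\pm1$, and let $\nu$ be its total winding number. We claim that for large $N$,
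$$\eta\,\varepsilon_0=-1\quad\Longrightarrow\quad m_0\equiv\nu\pmod 2 .\tag{4.2}$$

Take a smooth odd function $\zeta(y)$, equal to 1 for $y\ge\delta$, such that $\sqrt{1-\zeta^2}$ is smooth. Then $w=\sqrt{1-\zeta(Y)^2}\,u$ extends by zero to a smooth function on $\Sigma$. Let $\varphi$ be an even cutoff, equal to 1 on $[-\delta,\delta]$ and supported in $(-\frac12,\frac12)$.

Let $V$ be the spectral subspace $|\hat Y|<\frac12$. It has $\dim V\le N$ and $\dim V\equiv m_0\pmod2$. On $V\oplus V$ define
$$S=\begin{pmatrix}Z&W\\W^*&-Z\end{pmatrix},\qquad Z=\zeta(\hat Y),\qquad W=\varphi(\hat Y)Q(w)\varphi(\hat Y).$$

We need commutators with functions of $\hat Y$. The identity
$$[e^{is\hat Y},A]=i\int_0^se^{is'\hat Y}[\hat Y,A]\,e^{i(s-s')\hat Y}ds'$$
and eq. (3.1) show that $[e^{is\hat Y},Q(f)]=O(|s|/N)$. Use this to move the last exponential to the left, and take a Fourier transform. For smooth compactly supported $F$ one obtains
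$$[F(\hat Y),Q(f)]=-\frac iN F'(\hat Y)\,Q(\{Y,f\})+o(1/N).\tag{4.3}$$
This also applies to $\zeta$, since only its values on $(-\frac12,\frac12)$ enter.

By eqs. (3.1), (4.1) and (4.3), $[Z,W]=O(1/N)$, and both $WW^*$ and $W^*W$ equal $1-Z^2+O(1/N)$. Hence $S^2=1+O(1/N)$.

Near $x=\pm1$ we have $\mathrm{sgn}\,x=\frac12(3x-x^3)+O((x^2-1)^2)$. Summing over at most $2N$ eigenvalues, the signature of $S$ is
$$\mathrm{sig}\,S=\tfrac12\mathrm{Tr}(3S-S^3)+O(1/N)=-\tfrac32\mathrm{Tr}\big([Z,W]W^*\big)+O(1/N).$$

The eigensections of $\hat Y$ with eigenvalues in $[-\frac12,\frac12)$ form an orthonormal frame of $E$. For any matrix field $A$ it follows that
$$\mathrm{Tr}\big(\zeta'(\hat Y)A\big)=N\tau\big(\zeta'_{\rm per}(\hat Y)A\big),$$
where $\zeta'_{\rm per}$ is the periodic extension of $\zeta'$. Applying eqs. (4.3), (4.1) and (3.1) in turn gives
$$\mathrm{Tr}\big([Z,W]W^*\big)\;\longrightarrow\;-i\big\langle\zeta'(Y)\,\bar w\{Y,w\}\big\rangle=-\frac i{2\pi}\int\zeta'(1-\zeta^2)\,dY\wedge\bar u\,du=\frac43\,\nu .$$
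So $\mathrm{sig}\,S=-2\nu$ for large $N$, and the positive spectral subspace of $S$ has dimension $\dim V-\nu$.

Now $RZR^{-1}=-Z$ and $RWR^{-1}=\eta W^*$. The antiunitary operator
$$J(v_1,v_2)=(Rv_2,\ \eta Rv_1)$$
therefore commutes with $S$, and $J^2=\eta\varepsilon_0$. If $J^2=-1$, the positive subspace has even dimension. This proves eq. (4.2).

Suppose that wall 0 carries a boundary and $\varepsilon_0=-1$. Let $u$ wind once on that boundary and equal 1 on the other circles, so that $\eta=1$ and $\nu=1$. Then $m_0$ is odd, contradicting Kramers degeneracy. Type C is thus excluded.

Suppose instead that wall 0 carries no boundary and $\varepsilon_0=+1$. Let $u$ wind once on each crosscap, changing sign under the half-turn, and let it equal $+1$ and $-1$ on the two circles of each exchanged pair. Then $\eta=-1$ and $\nu=c_0$, so $m_0\equiv c_0\pmod2$. This completes the proof of necessity.

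For sufficiency we construct lifts. The line bundle of an $\iota$-invariant divisor has a lift with signs $(+,+)$.

If wall 1 has no boundary, choose $u$ on $\Gamma_1$ with $u\circ\iota=-u$, as above. Glue the trivial bundles on the slabs $|Y-m|\le\frac12$ by $s_{m+1}=us_m$, and define
$$(Rs)_m(x)=(-1)^m\,\overline{s_{-m}(\iota_0x)} .$$
This respects the gluing precisely because $u\circ\iota=-u$. It satisfies $R^2=1$ and $RtR^{-1}=-t^{-1}$, so the signs are $(+,-)$. The same construction applies to wall 0, and signs multiply under tensor products. Adding pairs of points $p+\iota p$ to the divisor raises $N$ in steps of two.

Each of these bundles has a suitable connection. Average any unitary connection on $\Sigma$ with its image under $R$. The resulting curvature is $-i\beta$ with $\beta$ odd under $\iota$. Then add $i\alpha$, where $\alpha$ is an $\iota$-odd one-form with $d\alpha=\beta-k\omega$.

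Thus both signs are available at a wall without boundary. For the sign $+$, the necessity argument has already fixed the type there.

It remains to obtain both B and D at a wall $j$ carrying a boundary point $p$. Replacing $L$ by $L(p)$ raises $N$ by one. If the other end has type C, this changes the parity of $m_j$. If both signs are $+$, evaluation at $p$ gives an exact sequence of real bundles over the circle,
$$0\to E(L)\to E(L(p))\to\ell_j\to0 .$$
An $R$-invariant Bloch section takes its value at $p$ in a fixed real line multiplied by $e^{ij\theta/2}$. So $\ell_0$ is trivial and $\ell_1$ is the Möbius bundle. Since $E$ is orientable exactly when $m_1$ is even, the parity of $m_j$ changes and that of the other end does not. (Orientations of such bundles over real Jacobians are studied in general in ref. [20].)

Adding a pair $p+\iota p$ adds an orientable plane bundle and preserves both types. This proves result I.

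Three examples show the content of the classification.

- Every oriented membrane stretched between two branes admits exactly $B^{(1)}$, $D^{(1)}$ and $D^{(2)}$. A twisted algebra is therefore available already for the cylinder, at even $N$.
- A Möbius strip with its boundary on one wall and its core on the other admits exactly $B^{(1)}$, $D^{(2)}$, $A^{(2)}_{2l-1}$ and $A^{(2)}_{2l}$.
- A Klein bottle with one crosscap on each wall admits exactly $C^{(1)}$, $D^{(2)}$ and $A^{(2)}_{2l}$. It has no affine regularisation by the algebra $B^{(1)}$ of ref. [4].

## 5. Matrix theory for membranes ending on n branes

We return to an oriented membrane ending on $n$ branes. The bundle $E$ over $\mathbb T^{n-1}$ could in principle remember the topology of $M$. We show that it need not.

*For every large $N$ one can choose $L$ and its lift so that $E=\mathbb T^{n-1}\times\mathbb C^N$, with $R$ acting as complex conjugation.*

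Take a closed Riemann surface $\hat M$ of genus $h$, and on it a line bundle $\Delta$ of degree $h-1$ with no holomorphic sections. A generic bundle of that degree will do. Trivialise $\Delta$ on $b$ disjoint coordinate discs $|z|<1$, and realise $M$ as $\hat M$ with the smaller discs $|z|<\delta$ removed.

Doubling $\Delta$ along the real lines $z^{-1/2}\mathbb R$ on $|z|=\delta$ gives a line bundle $L_0$ on $\Sigma$, with a lift. Its degree is $2(h-1)+b=-\chi/2$.

By Schwarz reflection, the $R$-invariant holomorphic sections of $L_0\otimes P_\theta$ are the holomorphic sections $s$ of $\Delta$ on $M$ with
$$s\in e^{i\theta_i/2}z^{-1/2}\,\mathbb R\quad\text{on the boundaries on brane }i,\qquad\theta_0=0 .$$
For the Laurent series $s=\sum s_mz^m$ at each boundary, this condition reads
$$s_{-1-m}=e^{i\theta_i}\,\delta^{2m+1}\,\bar s_m,\qquad m\ge0 .\tag{5.1}$$

We claim that for small $\delta$ there are no solutions, for any $\theta$. Let $s_+$ and $s_-$ be the regular and polar parts of the Laurent series. Let $A$ be the total $L^2$ norm of the $s_+$ on the circles $|z|=\frac14$. By eq. (5.1), the norm of the $s_-$ on $\frac12\le|z|\le1$ is at most a constant times $\delta A$.

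Choose cutoffs $\kappa$ supported in the unit discs and equal to 1 on $|z|\le\frac12$. Then $\sigma=s-\sum\kappa s_-$ extends smoothly to $\hat M$, and equals $s_+$ on $|z|\le\frac12$. The elliptic operator $\bar\partial$ has no kernel on $\Delta$. Cauchy's estimate and the elliptic estimate therefore give
$$A\le C_1\|\sigma\|\le C_2\|\bar\partial\sigma\|=C_2\Big\|\sum(\bar\partial\kappa)s_-\Big\|\le C_3\,\delta A ,$$
with constants independent of $\delta$ and $\theta$. Fix $\delta$ small enough that $C_3\delta<1$. Then $A=0$, and so $s=0$. The $R$-invariant sections span all sections, so $H^0(L_0\otimes P_\theta)=0$ for every $\theta$.

Now let $L=L_0(\mathcal D)$, where the invariant divisor $\mathcal D$ consists of $\lfloor N/2\rfloor$ distinct interior points of $M$, their mirror images and, if $N$ is odd, one boundary point on brane 0. Evaluation at $\mathcal D$ is injective on $E_\theta$, because its kernel is $H^0(L_0\otimes P_\theta)$. By dimension it is an isomorphism.

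On $R$-invariant sections, each interior point contributes a complex line independent of $\theta$. The boundary point contributes a real line independent of $\theta$, since $\theta_0=0$. The real bundle underlying $E$ is therefore trivial, and Gram–Schmidt makes the trivialisation orthogonal. This proves the statement.

Consequently
$$\mathfrak g=C^\infty(\mathbb T^{n-1},so(N)),\qquad \hat X^{I''}=2i\sum_{\alpha=1}^{n-1}a^{I''}_\alpha\frac\partial{\partial\theta_\alpha}+\Phi^{I''}.$$
By eq. (3.5), $\Phi^{I''}$ and $\hat P^{I''}=T(P^{I''})$ are imaginary antisymmetric, while $\hat X^{I'}$ and $\hat P^{I'}$ are real symmetric. The Hamiltonian
$$H_N=\tau\Big(\tfrac12\hat P^I\hat P^I-\tfrac{N^2}4[\hat X^I,\hat X^J][\hat X^I,\hat X^J]\Big)\tag{5.2}$$
contains no reference to $h$ or $b$.

For every smooth membrane configuration, eqs. (3.3) and (3.4) give
$$H_N=H+O(1/N),$$
and the symplectic forms agree to the same order. For every smooth solution of eq. (2.1), uniformly on compact time intervals,
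$$\frac{d^2\hat X^I}{d(\text{time})^2}+N^2[\hat X^J,[\hat X^J,\hat X^I]]=O(1/N),\qquad iN[\hat X^I,\hat P^I]=O(1/N).$$
This is result II.

When the $a_\alpha$ are linearly independent, eq. (5.2) is $so(N)$ Yang–Mills theory on an $(n-1)$-torus with adjoint and symmetric scalars. For $n=2$ and odd $N$ it is the matrix string theory of ref. [4], together with the free trace part of $\hat X^{I'}$.

Ref. [4] also asks whether stretching stabilises the topology. In the classical theory with $n=2$ it does not. Choose axes so that only $\hat Y$ contains a derivative, and scale all other coordinates by $s\in[0,1]$. The potential becomes $s^2V_2+s^4V_4$ with $V_2,V_4\ge0$. At $s=0$ it vanishes for every connection $\hat Y$, and the connections form an affine space. The images of any two membranes, whatever their topologies, are thus joined by a path on which the potential never exceeds the larger of its end values.

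We next show that the extra dimensions cannot be avoided.

*In any regularisation, every period of $dX$ on $\Sigma$ is a limit of integer combinations of the vectors $v_\alpha$.*

The proof is a winding number argument in the spirit of ref. [21]. Given an integral cycle $\gamma$ on $\Sigma$, choose $u=e^{i\vartheta}:\Sigma\to U(1)$ with $d\vartheta/2\pi$ Poincaré dual to $\gamma$. By eq. (3.1), $U=Q(u)$ is invertible for large $N$, with $U^{-1}=Q(\bar u)+O(1/N)$.

Let $n_\alpha$ be the winding number of $\det U$ around the $\alpha$-th circle of $\mathbb T^q$. The matrix part of $\hat X^I$ drops out of the trace, so exactly
$$N\tau\big(U^{-1}[\hat X^I,U]\big)=-\sum_{\alpha=1}^q v^I_\alpha n_\alpha .$$
By eq. (3.1), the left-hand side tends to
$$-i\langle\bar u\{X^I,u\}\rangle=\frac1{2\pi}\int_\Sigma dX^I\wedge d\vartheta=\pm\oint_\gamma dX^I ,$$
which proves the statement.

The periods include all the $2a_i$. Linear independence is an open condition, so these vectors span at most $q$ dimensions. This is result III.

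For $q=0$, it extends the obstruction of refs. [3,4] from exact truncations to approximate ones. For affinely independent branes, it shows that the torus in eq. (5.2) has the least possible dimension.

If the branes are collinear with commensurate separations, we may instead divide $\tilde\Sigma$ by the translations that leave $X''$ unchanged. This restricts the trivial bundle $E$ to a circle in $\mathbb T^{n-1}$. Such membranes are therefore included in the affine theory, with the greatest common divisor of the separations as its stretching.

## 6. Supermembranes

For M5-branes there are four coordinates $X^{I'}$ and five coordinates $X^{I''}$. The supersymmetric boundary conditions of ref. [10] make eight components of the light-cone spinor $\psi$ odd and eight even, according to their chirality under the longitudinal $so(4)$. For parallel branes this condition is the same on every boundary, so $\psi$ is single-valued on $\Sigma$.

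We apply $T$ to each Grassmann component. By eq. (3.5), the odd components become antisymmetric matrices and the even ones symmetric matrices.

The additional term in the Hamiltonian and the supercharges are built from
$$\langle\psi\gamma_I\{X^I,\psi\}\rangle,\qquad \langle P^I\gamma_I\psi\rangle,\qquad \langle\{X^I,X^J\}\gamma_{IJ}\psi\rangle .$$
By eqs. (3.3) and (3.4), their matrix versions reproduce them up to $O(1/N)$.

The field content is that found in refs. [4,10]. The five $\hat X^{I''}$ and the odd fermions form a six-dimensional $\mathcal N=(1,0)$ vector multiplet of $so(N)$. The four $\hat X^{I'}$ and the even fermions form a symmetric hypermultiplet.

For $n\le6$ affinely independent M5-branes, supermembranes of all oriented topologies are thus regularised by this six-dimensional theory reduced to $n$ spacetime dimensions. Its $n-1$ spatial directions form the torus dual to the lattice generated by the $2a_i$. Being a dimensional reduction of a supersymmetric theory, it has eight exact classical supercharges at every $N$.

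## 7. Discussion

The regularisation of an oriented stretched membrane can be chosen to depend only on the branes it ends on. Handles and extra boundaries leave the gauge theory unchanged, while each brane in a new direction adds a dimension. Crosscaps behave differently: on a wall without boundaries, their parity restricts the gauge algebra in every affine regularisation.

Our results are classical and concern smooth configurations. The images of membrane solutions satisfy the matrix equations up to $O(1/N)$, but we have not proved that exact matrix solutions stay close to them. The conjecture of ref. [4], that the cylinder captures all boundary topologies, is established here for configurations and their Hamiltonian. Its version for quantum states remains open.

Result I leaves a binary choice at each wall. At a wall without boundaries this is the sign $\varepsilon_j$, which resembles discrete torsion for the three-form, although we have not derived that interpretation. Quantum anomalies may restrict the choice further, particularly in the background of ref. [16], where the fermions are chiral.
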